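# Sharp threshold and almost sure collapse in self-organized anomalous aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedotov and Korabel found in simulations that random walkers whose escape rate decreases with residence time and local density can collapse into a tiny region. They attributed this self-organized anomaly (SOA) to an external field that drives the stationary density to a critical value $\rho_{cr}$. We prove that collapse occurs, and we find its exact threshold on any finite lattice. The threshold does not depend on the field. For a large number of walkers, permanent collapse is possible precisely when the density $M$ of a site holding all of them exceeds $\rho_{cr}$. Apart from finitely many values of $M$, it is then almost sure, from every initial state. We determine exactly how many walkers keep leaving the cluster simultaneously. For the mean-field equations on $N$ sites, every solution collapses when $M>N\rho_{cr}$, and this bound cannot be lowered. We also obtain the rate of collapse and the rule that selects between competing peaks.

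## I. Introduction

Organisms that leave crowded places reluctantly tend to aggregate. Aging has a similar effect, since an individual that has stayed somewhere for a long time becomes less likely to move. When the exponent of a heavy-tailed residence time is prescribed in space, independent walkers accumulate where it is smallest [2,3]. This anomalous aggregation has been analyzed for variable-order diffusion by Savov and Toaldo [4] and by Fedotov and Han [5]. Repulsion and volume filling can prevent it [6,7]. Memory also affects condensation in zero-range processes whose sites carry clocks [8].

Fedotov and Korabel [1] let the exponent depend on the density itself. Their simulations showed a stationary profile in a weak field and a collapse in a strong one. They explained this by the divergence of the stationary mean residence time at a density $\rho_{cr}$. They also fitted a logarithmic growth of the peak and reported transient states with two peaks. Their argument does not determine the dynamics, and we know of no later proof of collapse for this model. The theory of prescribed exponents does not apply, because the traps are created by the walkers and can move or dissolve.

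In this paper we determine the long-time behavior of the walkers and give a sharp condition for the collapse of all mean-field solutions. The main tool is an explicit supersolution that remains valid when the exponents depend on the entire past.

## II. Nonlinear and non-Markovian random walk

Consider $N\ge2$ sites and an irreducible matrix $(p_{xy})$ of jump probabilities, with invariant distribution $\pi$. This includes the walk of [1] in any external field. A jump rejected by a wall counts as a jump from $x$ to $x$.

We measure time in units of the parameter $\tau_0$ of [1]. For residence time $\tau$ we call $\sigma=1+\tau$ the *age*. A walker at $x$ escapes at the rate

$$
\mathbb T=\frac{\gamma(\rho_x)}{\sigma},\qquad \gamma(\rho)=\frac{\mu_0}{1+A\rho},\qquad \mu_0>1,\quad A>0. \tag{1}
$$

It then moves to $y$ with probability $p_{xy}$, and its age is reset to $1$. We call $\gamma(\rho_x)$ its *exponent*.

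The sum $M=\sum_x\rho_x$ is conserved. For unit total mass and lattice step $\Delta x$ it equals $1/\Delta x$. Put

$$
\rho_{cr}=\frac{\mu_0-1}{A},\qquad g=\gamma(M). \tag{2}
$$

All exponents lie in $[g,\mu_0]$, and $g<1$ exactly when $M>\rho_{cr}$.

In the *particle model* there are $n$ walkers, $n_x$ of them at $x$, and $\rho_x=Mn_x/n$. We write $\gamma_m=\gamma(Mm/n)$.

In the *mean-field model* the structured density satisfies

$$
\partial_t\xi_x+\partial_\sigma\xi_x=-\frac{\gamma(\rho_x)}{\sigma}\xi_x,\qquad
\xi_x(1,t)=\sum_y p_{yx}\gamma(\rho_y)\int\frac{\xi_y}{\sigma}\,d\sigma, \tag{3}
$$

where $\rho_x=\int\xi_x\,d\sigma$. The initial datum is any nonnegative measure of mass $M$. The rates are bounded and Lipschitz in $\rho$, so the usual contraction argument gives a unique global solution. Moreover, $\xi/M$ is the law of a single walker with exponent $\gamma(\rho_x(t))$. We measure the activity of the population by

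$$
\Phi(t)=\sum_x\int\frac{\xi_x(\sigma,t)}{\sigma}\,d\sigma. \tag{4}
$$

We often use the following consequence of irreducibility, which we call *steering*. Walkers of age at most $K$ move to any prescribed sites within unit time, while all others stay put, with probability at least $c(K,n)>0$.

## III. Self-organized anomaly

**Theorem 1 (particle model).** Let the initial sites and ages be arbitrary.

(i) If $M\le\rho_{cr}$, then almost surely every arrangement of the walkers recurs at arbitrarily large times.

(ii) Let $M>\rho_{cr}$ and $k=\lfloor 1/(1-g)\rfloor$. Suppose that

$$
n>2k,\qquad \gamma_k\ge1,\qquad (k+1)(1-\gamma_{n-k})>1, \tag{5}
$$

which holds for all large $n$. For a site $z$ define the collapse event

$$
\mathcal C_z=\Big\{\limsup_{t\to\infty}\,\big(n-n_z(t)\big)=k\Big\}.
$$

Then $P(\mathcal C_z)>0$ for every $z$, and $P(\mathcal C_z,\ n_z(t)<n)\to0$ as $t\to\infty$.

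(iii) If in addition $M/\rho_{cr}\notin\{2,\dots,N\}$, then for all sufficiently large $n$, almost surely exactly one of the events $\mathcal C_z$ occurs.

Thus the cluster eventually stays on one random site forever. Groups of $k$ walkers are away from it at arbitrarily large times, but groups of $k+1$ are not.

**Theorem 2 (mean-field model).**

(i) If $M>N\rho_{cr}$, then for every solution $\Phi(t)\to0$, and there is a nonempty set of sites $D$ such that $\rho_x(t)\to M/|D|$ on $D$ and $\rho_x(t)\to0$ elsewhere. If $M<N\rho_{cr}$ and $M/\rho_{cr}$ is not an integer, there is a stationary solution that is positive at every site.

(ii) For every $\eta>0$ there is $\varepsilon>0$ with the following property. If at some time
$$\Phi\le\varepsilon,\qquad \rho_z\ge\rho_{cr}+\eta,\qquad \rho_z\ge\rho_x+\eta\quad\text{for all }x\ne z,$$
then $\rho_z(t)\to M$.

(iii) If $\rho_z(t)\to M>\rho_{cr}$ and the initial ages are bounded, then
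$$M-\rho_z(t)=t^{-(1-g)+o(1)}.$$

By (ii), the higher of two old peaks absorbs the other, wherever the field points. In particular, the limits in (i) with $|D|\ge2$ are unstable. Moving an arbitrarily small mass between two sites of $D$ at a late time produces collapse onto one site.

For Fig. 2 of [1], with unit total mass, we have $M=10$, $\rho_{cr}=3/2$, $g=4/21$ and $k=1$. Condition (5) holds for $n\ge7$, and $M/\rho_{cr}=20/3$. Theorem 1 therefore applies at every field strength, including those at which a stationary profile was observed. For the particle model such a profile is only transient.

## IV. The trapping mechanism

### A. Settling in the deepest sites

Fix a nonempty set of sites $D$ and numbers
$$0<a<1,\qquad b>a,\qquad 0<\delta<\min(1,b)-a.$$
An exponent is *admissible* if it is at most $a$ on $D$ and at least $b$ off $D$. A walker is *$r$-unsettled* at time $t$ if it has jumped during $(0,t]$ and either lies outside $D$ or has age at most $r$.

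**Lemma 1.** Let the exponents of the walkers lie in $[g,\mu_0]$ and depend in any way on the past. Suppose they are admissible before a stopping time $\zeta$. Then for every set $J$ of walkers, $r\ge1$ and $T\ge0$,

$$
P\big(T\le\zeta\le T+1,\ \text{all }l\in J\text{ are $r$-unsettled at }\zeta\big)
\le\prod_{l\in J}C\Big(\frac{r}{\sigma_l(0)+T}\Big)^{\delta}. \tag{6}
$$

The constant $C$ depends only on $D,a,b,\delta,g,\mu_0$ and $(p_{xy})$.

Replacing $\zeta$ by $\min(\zeta,T)$ gives the same bound at the fixed time $T$, on the event $\zeta\ge T$. We use (6) together with the elementary estimate

$$
P(l\text{ makes no jump in }(0,t])\le\Big(\frac{\sigma_l(0)}{\sigma_l(0)+t}\Big)^{g}. \tag{7}
$$

*Proof.* Choose $q\in(a+\delta,\min(1,b))$ and $\delta'\in(\delta,1-a)$. Define $\kappa\in(0,1)$ by $(1-\delta')(1-\kappa)=a$. Let $h_x$ be the mean number of jumps, at least one, needed to reach $D$ from $x$, so that
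$$h_x=1+\sum_{y\notin D}p_{xy}h_y.$$
Put $\epsilon=\kappa/(2\max h)$ and
$$w_x(r)=r^{-\delta}(1+\epsilon h_xr^{-a}),\qquad \theta=\frac{\sigma}{\sigma+r}.$$
Our supersolution is

$$
u(x,\sigma,r)=\begin{cases}w_x(1-\theta)(1-\kappa\theta^a),&x\in D,\\[2pt] w_x(1-\theta)+\theta^q,&x\notin D.\end{cases} \tag{8}
$$

Throughout we take $r\ge L$, where $L\ge1$ is a large constant. Smaller $r$ in (6) then follow by enlarging $C$.

First consider the value of $u$ just after a jump. For $y\in D$ we have $u(y,1,r)\le r^{-\delta}$, because $\epsilon h_y\le\kappa/2$. For $y\notin D$ we have $u(y,1,r)\le w_y+\epsilon r^{-\delta-a}$, because $q>a+\delta$. The equation for $h$ now gives

$$
\sum_yp_{xy}u(y,1,r)\le w_x(r)\le2r^{-\delta}. \tag{9}
$$

Let $\mathcal D=\partial_\sigma-\partial_r$. Then $\sigma\mathcal D\theta=\theta$, and $-rw_x'\le\delta'w_x$ for $r\ge L$. Hence
$$\sigma\mathcal D[w_x(1-\theta)]\le-(1-\delta')w_x\theta.$$

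For $x\in D$ it follows that
$$\sigma\mathcal Du\le-aw_x\big[\theta+\kappa(1-\theta)\theta^a\big]=-a(w_x-u),$$
and here $w_x-u\ge0$.

For $x\notin D$ and $\gamma\in[b,\mu_0]$,
$$\sigma\mathcal Du+\gamma(w_x-u)\le\mu_0w_x\theta-(b-q)\theta^q.$$
This is nonpositive once $\mu_0w_x\le b-q$. Combining both cases with (9), every admissible $\gamma$ satisfies

$$
\mathcal Du+\frac{\gamma}{\sigma}\Big(\sum_yp_{xy}u(y,1,r)-u\Big)\le0. \tag{10}
$$

For $0\le t\le T+1$ put $r(t)=r+T+1-t$. After the first jump of walker $l$, let $U_l(t)=u(X_l(t),\sigma_l(t),r(t))$, where $X_l$ is its site. Before that jump, let $U_l$ equal
$$v_l(t)=2\mu_0\int_t^{T+1}\frac{(\sigma_l(0)+t)^g}{(\sigma_l(0)+s)^{1+g}}\,r(s)^{-\delta}\,ds.$$
By (9), the drift of $U_l$ before the first jump is at most
$$\sigma_l^{-1}\big[(g-\gamma)v_l+2(\gamma-\mu_0)r(t)^{-\delta}\big]\le0.$$
After the first jump it is nonpositive by (10). Walkers never jump simultaneously, so $\prod_{l\in J}U_l$, stopped at $\zeta$, is a nonnegative bounded supermartingale.

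Its initial factors satisfy $v_l(0)\le C(\sigma_l(0)+T)^{-\delta}$. If $T+1\le\sigma_l(0)$, this follows by bounding the fraction in the integral by $1/\sigma_l(0)$. Otherwise it follows by splitting the integral at its midpoint.

On the event in (6) we have $r(\zeta)\in[r,r+1]$, and (8) gives $U_l(\zeta)\ge cr^{-\delta}$ for every $l\in J$. Optional stopping proves (6). ∎

### B. Simultaneous escapes

The next lemma transfers the known criterion for simultaneous renewals of independent processes (see, e.g., [9]) to interacting walkers. It uses the monotonicity of renewal processes with decreasing failure rate, studied by Brown [10].

**Lemma 2.** Suppose $1\le j\le n$ and $j(1-g)\le1$. Almost surely, any $j$ given walkers occupy any prescribed sites simultaneously at arbitrarily large times.

*Proof.* By steering and the conditional Borel–Cantelli lemma, it suffices to show that the $j$ ages are all at most $2$ at arbitrarily large times. For $j=1$ this follows from (7). For $j\ge2$ put $g'=1-1/j\le g$.

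Drive each walker by its own unit Poisson process of points $(t,v)$, with a jump when $v$ is below its escape rate. Let $\tilde\sigma_l$ be the age process with constant exponent $g'$, driven by the same points and with the same initial value. Whenever $\tilde\sigma_l$ resets, so does $\sigma_l$, and therefore $\sigma_l\le\tilde\sigma_l$. In the same way, two copies of $\tilde\sigma_l$ with different initial ages remain ordered, and they merge when the older one resets.

Let $p(t)=P(\tilde\sigma(t)\le2\mid\tilde\sigma(0)=1)$. The ordering shows that $p$ is nonincreasing. A renewal process with waiting-time tail $(1+t)^{-g'}$, $0<g'<1$, has mean number of renewals asymptotic to a positive multiple of $t^{g'}$ [11]. Each sojourn lasts at least one unit of time with probability $2^{-g'}$. Hence $\int_t^{2t+1}p\ge ct^{g'}$ for large $t$, and

$$
p(t)\ge c(1+t)^{g'-1}. \tag{11}
$$

In particular $\int_0^\infty p^j\,dt=\infty$.

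Let $E$ be the event that all $j$ independent processes $\tilde\sigma_l$ are at most $2$ at arbitrarily large times. By merging, $E$ is a tail event of the Poisson processes, so it has probability $0$ or $1$.

Suppose the probability is $0$. Then for some $t_0$, starting with all ages equal to $1$, there is probability at least $1/2$ of no such time after $t_0$. By the ordering, the same holds for all initial ages. The strong Markov property then gives $\int p^j\,dt\le2t_0$, a contradiction. ∎

Taking $j=n$ proves Theorem 1(i). For $g<1$, taking $j=k$ shows that $\limsup(n-n_z)\ge k$ almost surely, for every $z$.

## V. Conditions for collapse of the walkers

In this section constants may depend on $n$, but not on the initial state.

### A. Permanence of a complete cluster

Suppose all walkers are at $z$. With probability at least $e^{-n\mu_0\Lambda}$, none moves during a time $\Lambda$. We restart the clock there, with all ages at least $\Lambda$.

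Let $\zeta$ be the first time that $k+1$ walkers are outside $z$. Before $\zeta$ the exponents are admissible for $D=\{z\}$, $a=\gamma_{n-k}$ and $b=1$. By (5) we can choose $\delta<1-a$ with $(k+1)\delta>1$. For large $\Lambda$, Lemma 1 gives
$$P(\zeta<\infty)\le\binom n{k+1}\sum_{T=0}^\infty C^{k+1}(\Lambda+T)^{-(k+1)\delta}\le\frac12.$$

Together with Lemma 2, this bounds $P(\mathcal C_z)$ below uniformly over states with all walkers at $z$. Steering then gives $P(\mathcal C_z)>0$ from every state.

On $\mathcal C_z$, at most $k$ walkers are outside $z$ after some integer time $t_0$. Restart at $t_0$ and apply (6) and (7) to each walker. The probability that this holds from $t_0$ onward and that some walker is outside at time $t$ tends to zero. Letting $t_0\to\infty$ completes the proof of Theorem 1(ii).

For part (iii) we must show that the walkers gather. Let $H_m$ be the first time that some site holds more than $m$ walkers. We shall prove the following.

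**Proposition.** Under the assumptions of Theorem 1(iii), for each $m<n$, the probability $P(H_m<\infty)$ is bounded below uniformly over states with $\max_xn_x=m$.

Applying this successively to each $m$ bounds the probability of $\mathcal C=\bigcup_z\mathcal C_z$ below by some $c>0$, uniformly over all states. The event $\mathcal C$ is invariant under time shifts, so $P(\mathcal C\mid\mathcal F_t)\ge c$ for all $t$. Lévy's zero–one law gives $P(\mathcal C)=1$. The events $\mathcal C_z$ are disjoint because $n>2k$. Thus the Proposition implies Theorem 1(iii).

To divide its proof into cases, put
$$F(\rho)=\rho\,(\gamma(\rho)-1).$$
This function is strictly concave and vanishes at $0$ and $\rho_{cr}$. By assumption $M/\rho_{cr}\notin\{0,1,\dots,N\}$. Compactness therefore gives $c_0,\eta>0$ such that

$$
\sum_xF(\rho_x)\ge c_0\quad\text{whenever}\quad 0\le\rho_x\le\rho_{cr}+\eta,\quad\sum_x\rho_x=M. \tag{12}
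$$

We decrease $\eta$ until $\eta<c_0(1-\max\pi)/\mu_0$. Write $R=Mm/n$ for the height of the largest peak.

### B. Peaks above the critical density

We first treat walkers of comparable ages.

**Lemma 3.** Let $0<\varepsilon<1$. Suppose that $\max_xn_x=m$ with $\gamma_m<1$, and that all ages lie in $[\varepsilon T,T]$ for some $T$. Then all walkers meet at one site with probability at least $c(\varepsilon,n)>0$.

*Proof.* We use downward induction on $m$, the case $m=n$ being trivial. Choose a site with $m$ walkers and a walker $l$ elsewhere. Let $D$ be the set of sites holding $m$ walkers other than $l$.

Suppose first that the other walkers are immobile. The exponent of $l$ is then admissible with $a=\gamma_{m+1}$ and $b=\gamma_m$. By (6) and (7), at time $KT$ it lies in $D$ with age above $T$, except with probability $CK^{-\delta}+(1+K)^{-g}$. Fix $K$ so that this is at most $1/2$.

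In the actual process, the total jump rate of the other walkers is at most $n\mu_0/(\varepsilon T)$ while they stay put. The same outcome, with no other walker moving, therefore has probability at least $\frac12e^{-n\mu_0K/\varepsilon}$. The resulting state has maximum $m+1$ and ages in $[\varepsilon T,(K+1)T]$, so the induction hypothesis applies. ∎

*Proof of the Proposition for $R>\rho_{cr}+\eta$.* Put $d_i=\eta(4N)^{i-N}$ for $0\le i\le N$. At most $N-1$ of the initial deficits $R-\rho_x$ are positive, so one of the $N$ intervals $(d_i,d_{i+1}]$ contains none of them. For this $i$ set $d=d_i$ and
$$D=\{x:R-\rho_x\le d\},\qquad a=\gamma(R-2Nd),\qquad b=\gamma(R-3Nd).$$

Both $1-a$ and $b-a$ are bounded below independently of $n$, $m$ and $i$. We can therefore fix a single $\delta$ for Lemma 1 and an integer $j>1/\delta$. Take $n$ so large that $Mj/n\le d_0$.

As in Sec. V A, we may assume that all ages are at least a large constant $\Lambda$. Let $\zeta$ be the earlier of $H_m$ and the first time that $j$ walkers which have jumped are outside $D$. Before $\zeta$ the exponents are admissible, for two reasons:

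- A site outside $D$ starts below $R-4Nd$ and gains at most $d$.
- The deficits on $D$ are nonnegative and their sum is at most $Nd+d\le2Nd$.

Since $j\delta>1$, summing (6) as before gives $P(\zeta<H_m)\le1/4$ for large $\Lambda$.

If $P(H_m<\infty)\ge1/4$, we are done. Otherwise $P(\zeta=\infty)\ge1/2$. Choose $\varepsilon\in(0,1)$ with $nC\varepsilon^\delta\le1/4$, and take $T$ larger than $1/\varepsilon$ and than every initial age. Apply (6) to each walker with $r=\varepsilon T$. With probability at least $1/4$, we have $\zeta>T$ and all ages at time $T$ lie in $[\varepsilon T,2T]$. The largest peak then has exponent at most $a<1$. Lemma 3, whose constant does not depend on $T$, finishes this case. ∎

### C. Peaks near or below the critical density

*Proof of the Proposition for $R\le\rho_{cr}+\eta$.* We show that $H_m<\infty$ almost surely. Suppose instead that $P(H_m=\infty)>0$ for some initial state.

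Allow the age $\infty$, at which a walker never jumps, and call such a walker *frozen*. The enlarged state space is compact, and the process $Y_t$ on it is Feller. Following the Krylov–Bogolyubov construction, define
$$\nu_T(\varphi)=\frac1T\,E\int_0^{\min(T,H_m)}\varphi(Y_t)\,dt.$$
A subsequence converges to a measure $\nu$ of mass $P(H_m=\infty)>0$, supported on $\max_xn_x\le m$. Evolving $\varphi$ for a time $s$ changes $\nu_T(\varphi)$ by at most $2s\|\varphi\|_\infty/T$. Hence $\nu$ is invariant.

Let $I_x=\gamma_{n_x}\sum_{l\text{ at }x}1/\sigma_l$ be the escape flux from $x$, and let $I=\sum_xI_x$. The sum of all residence times has drift $-Q$, where
$$Q=\sum_xn_x(\gamma_{n_x}-1)-I.$$
This sum is nonnegative and initially finite, and $Q$ is continuous on the enlarged space. Consequently

$$
\nu(Q)\le0. \tag{13}
$$

The identities and positions of the frozen walkers never change. Conditioning $\nu$ on them therefore gives invariant probability measures. Fix one of these, denote its averages by a bar, and let $f_x$ be the number of frozen walkers at $x$. We show that $\bar Q>0$, which contradicts (13).

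For a walker $l$ that is not frozen, with exponent $\gamma^{(l)}$, stationarity of $\min(\tau_l,K)$ gives
$$\overline{\mathbf 1\{\tau_l<K\}}=\overline{\gamma^{(l)}\min(\tau_l,K)/\sigma_l}.$$
Letting $K\to\infty$ yields $\overline{\gamma^{(l)}-1-\gamma^{(l)}/\sigma_l}=0$. Only frozen walkers therefore contribute to $\bar Q$:

$$
\bar Q=\sum_xf_x\big(\overline{\gamma_{n_x}}-1\big). \tag{14}
$$

Stationarity of the occupation numbers gives $\bar I_x=\sum_yp_{yx}\bar I_y$, so $\bar I_x=\pi_x\bar I$.

All nonfrozen walkers can be steered to any site $x$, while the measure is invariant and supported on $\max n_x\le m$. Hence
$$f_x+\sum_y(n_y-f_y)\le m\qquad\text{for every }x.$$
As $m<n$, some walker is frozen. Since $I_y\le\mu_0(n_y-f_y)$, we also obtain

$$
\bar n_x\le m-\sum_{y\ne x}(\bar n_y-f_y)\le m-\frac{(1-\pi_x)\bar I}{\mu_0}. \tag{15}
$$

If $\bar I<nc_0/M$, then (12) and the definition of $Q$ give $\bar Q\ge nc_0/M-\bar I>0$.

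If $\bar I\ge nc_0/M$, then (15) and the choice of $\eta$ give $M\bar n_x/n<\rho_{cr}$ for every $x$. Convexity of $\gamma$ implies $\overline{\gamma_{n_x}}>1$, and (14) again gives $\bar Q>0$. ∎

This completes the proof of Theorem 1.

## VI. Aggregation in the mean-field model

### A. Stationary aggregation profiles

If $c>0$ and $F(\rho_x)=c\pi_x$ for all $x$, then $\xi_x=c\pi_x\sigma^{-\gamma(\rho_x)}$ is a stationary solution of (3).

Choose $z$ maximizing $\pi$. Let $\rho_z$ run through $(0,\rho_{cr})$ and put $c=F(\rho_z)/\pi_z$. Every equation $F(\rho_x)=c\pi_x$ then has a lower and an upper root, possibly equal, which depend continuously on $\rho_z$.

Take the upper root at $i$ of the other sites, where $0\le i\le N-1$, and the lower root at the rest. The sum $\sum_x\rho_x$ varies continuously and tends to $i\rho_{cr}$ and $(i+1)\rho_{cr}$ at the two ends. This proves the existence statement in Theorem 2(i). On a lattice, therefore, increasing the field does not eliminate all stationary solutions.

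### B. The role of the initial conditions

Suppose the exponents are admissible on $[t_0,t_1]$, and count jumps from $t_0$. By Lemma 1, the $r$-unsettled mass at a time $t\in[t_0,t_1]$ is at most

$$
Cr^\delta\sum_x\int\frac{\xi_x(\sigma,t_0)}{(\sigma+t-t_0)^{\delta}}\,d\sigma\le CM^{1-\delta}r^\delta\,\Phi(t_0)^\delta, \tag{16}
$$

where we used Hölder's inequality. Also, $\Phi(t)$ is at most $\Phi(t_0)+M/r$ plus this mass. For $\Phi(t_0)\le1$, take $r=\Phi(t_0)^{-1/2}$. We obtain, uniformly on $[t_0,t_1]$,

$$
\Phi(t)\le\omega,\qquad \rho_x(t)\le\rho_x(t_0)+\omega\quad(x\notin D),\qquad
\sum_{x\in D}\rho_x(t)\ge\sum_{x\in D}\rho_x(t_0)-\omega, \tag{17}
$$

where $\omega\to0$ as $\Phi(t_0)\to0$. If $t_1=\infty$, then (7), (16) and dominated convergence also give $\Phi(t)\to0$ and $\rho_x(t)\to0$ off $D$.

*Proof of Theorem 2(ii).* Choose a multiple $R'$ of $\eta/4$ with
$$\rho_z(t_0)-\eta/2<R'\le\rho_z(t_0)-\eta/4.$$
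Take $D=\{z\}$, $a=\gamma(R')<1$ and $b=\gamma(R'-\eta/4)$. Admissibility holds initially with a density margin of at least $\eta/4$.

There are finitely many choices of $z$ and $R'$, so a single $\varepsilon$ ensures $\omega<\eta/4$. By (17) and continuity, admissibility never fails. Hence $\rho_z\to M$. ∎

### C. Collapse from every initial condition

Let $M>N\rho_{cr}$. We first prove that $\liminf\Phi=0$.

Suppose that $\Phi\ge c>0$ at all late times. Then a mass of at least $c/2$ has age at most $2M/c$. By steering, the arrival rate at every site is at least some $c_1>0$ at all late times. Integrating (3) along characteristics gives, for fixed $K$ and large $t$,
$$M\ge c_1\int_0^K\exp\Big(-\int_0^\tau\frac{\gamma(\rho_x(t-\tau+v))}{1+v}\,dv\Big)d\tau.$$

Average over $t$ in a window of length $T$, and let $\bar\gamma$ be the mean of $\gamma(\rho_x)$ on that window. Jensen's inequality gives
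$$M\ge c_1\int_0^K(1+\tau)^{-\bar\gamma-\mu_0K/T}\,d\tau.$$
Choose $K$ and $\varepsilon>0$ with $c_1\int_0^K(1+\tau)^{-1-2\varepsilon}d\tau>M$, and put $T=\mu_0K/\varepsilon$. Then $\bar\gamma>1+\varepsilon$ at every site, on every late window of length $T$.

Summing over consecutive windows, a sojourn that begins late lasts longer than $\tau$ with probability at most $C(1+\tau)^{-1-\varepsilon}$. Arrival rates are at most $\mu_0M$, and the mass in earlier sojourns tends to zero by (7). The mass with residence time above $\tau$ therefore has upper limit at most $C\tau^{-\varepsilon}$ as $t\to\infty$. It follows that
$$B(t):=\sum_x\int\min(\sigma-1,t)\,\xi_x\,d\sigma=o(t).$$
On the other hand, (3) and the concavity of $\rho\gamma(\rho)$ give
$$B'(t)\ge M-\sum_x\rho_x\gamma(\rho_x)\ge M\big[1-\gamma(M/N)\big]>0.$$
This contradiction proves $\liminf\Phi=0$.

Let $\Omega$ be the set of limits of $\rho(t_i)$ along sequences $t_i\to\infty$ with $\Phi(t_i)\to0$. It is nonempty and compact. Let $R\ge M/N>\rho_{cr}$ be the largest coordinate of any point of $\Omega$. Choose such a point, with its sequence $t_i$, and let $D$ be the set where its coordinates equal $R$.

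Take $R'\in[\rho_{cr},R)$ bounding the remaining coordinates, and put $\eta=(R-R')/3$. Let $t_i'$ be the first time after $t_i$ that a density on $D$ reaches $R-\eta$ or a density off $D$ reaches $R'+\eta$. On $[t_i,t_i']$ the exponents are admissible with $a=\gamma(R-\eta)$ and $b=\gamma(R'+\eta)$.

By (17), $\Phi\to0$ uniformly on these intervals as $i\to\infty$. The definition of $R$ then forces $\max_x\rho_x\le R+o(1)$ on them. But (17) also gives $\sum_{x\in D}\rho_x\ge|D|R-o(1)$. Thus $\rho_x=R+o(1)$ on $D$, while $\rho_x\le R'+o(1)$ off $D$.

Consequently $t_i'=\infty$ for large $i$. Hence $\Phi\to0$, the densities off $D$ vanish, and those on $D$ converge to $R=M/|D|$. This completes the proof of Theorem 2(i).

### D. The rate of collapse

Under the assumptions of Theorem 2(iii), fix any $a\in(g,1)$. After some time $t_0$ the exponents are admissible with $D=\{z\}$ and $b=1$.

The ages at $t_0$ are bounded, so the mass outside $z$ that has not jumped since $t_0$ is $O(t^{-1})$. By (16), the remaining mass outside $z$ is $O(t^{-\delta})$ for every $\delta<1-a$. Since $a$ is arbitrarily close to $g$, this gives the upper bound.

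For the lower bound, use the coupling of Lemma 2 with $g'=g$, starting at the walker's first jump. By (7), (11) and the monotonicity of $p$, a mass of at least $ct^{g-1}$ has age at most $2$ at every large time $t$. Steering places a fixed fraction of it outside $z$ at time $t+1$. Hence $M-\rho_z(t)\ge ct^{g-1}$, which proves Theorem 2(iii).

## VII. Conclusions

The density $\rho_{cr}$ identified in [1] does govern SOA, but the long-time thresholds compare it with conserved quantities. Walkers can collapse permanently once $M>\rho_{cr}$, and all mean-field solutions collapse once $M/N>\rho_{cr}$. Neither threshold involves the external field. Between them, for noninteger $M/\rho_{cr}$, the mean-field equations have stationary profiles although a large finite population collapses almost surely.

The final approach to single-site collapse is a power law with exponent $1-g$. The logarithmic growth fitted in [1] can therefore describe only an intermediate regime.

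Three questions remain open here. At the values $M/\rho_{cr}\in\{2,\dots,N\}$ we prove collapse on each site with positive probability, but not almost sure collapse. We do not classify all mean-field solutions when $M\le N\rho_{cr}$. Finally, we do not estimate the time the walkers need to collapse, which may be extremely long in a weak field. The results are therefore compatible with the apparently stationary profiles seen in finite simulations.
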